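\documentclass[12pt]{article}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\QCA}{\mathrm{QCA}}
\newcommand{\Az}{\mathrm{Az}}
\newcommand{\Wh}{\mathrm{Wh}}
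\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ii}{\mathsf{i}}

\title{Homologically non-trivial shifts \\ can be quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the flow of a quantum cellular automaton, as a homology class, is not invariant under quantum circuits. The shift of five-level systems around the non-contractible loop of $\RP^n$ is a Clifford circuit of bounded depth for $n \geq 4$, and is not a circuit for $n = 2, 3$. For complexes of dimension at most four and qudits of prime dimension $p \equiv 1 \bmod 4$, we determine exactly which shifts are circuits. The answer is given by a Steenrod operation, which appears as a $k$-invariant of the coarse homology theory of quantum cellular automata.
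\end{abstract}

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of a spin system that moves operators only by a bounded distance. The basic example that is not a quantum circuit is the \emph{shift}, which moves a ring of $q$-level systems forward by one step. On the circle, shifts are detected by the index of Gross--Nesme--Vogts--Werner \cite{GNVW}.

On a general space $X$, one can shift along any loop. Up to circuits, the result depends only on the homology class of the loop, so there is a homomorphism
\[
\sh : H_1(X; \Q_{>0}) \longrightarrow \{\text{QCA on } X\}/\{\text{circuits}\}.
\]
Freedman--Hastings \cite{FH} used dimensional reduction to detect these flows modulo torsion in all dimensions. On surfaces, they proved that $H_1$, torsion included, is a complete invariant, and they went on to consider projective spaces of higher dimension. To our knowledge, it has remained open whether torsion flows survive beyond dimension two, that is, whether $\sh$ is injective.

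\medskip

The question has a natural place in the recent work of Ji--Yang \cite{JY} and Ludewig \cite{Lud}, who show that QCA form a spectrum and a coarse homology theory $Q$. The group $H_1(X;\Q_{>0})$ is the first non-zero term of the Atiyah--Hirzebruch spectral sequence for QCA on $X$. One therefore asks whether $Q$ behaves like ordinary homology, or whether QCA of higher dimension can cancel a flow.

We prove that they can. Consider the homology operation
\[
\Theta : H_4(X; \Z/2) \xrightarrow{~~\Sq^2_*~~} H_2(X; \Z/2) \xrightarrow{~~\beta~~} H_1(X; \Z),
\]
where $\Sq^2_*$ is the transpose of the Steenrod square and $\beta$ is the Bockstein. It sends the class of $\RP^4 \subseteq \RP^n$ to the non-contractible loop. In the statements below, $X$ is a compact connected polyhedron, and all automata are considered at arbitrarily small scales, with range and depth bounded independently of the scale (see \S\ref{SectionSetting}).

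\begin{maintheorem}
\label{ThmA}
Let $\gamma$ be a loop in $X$ whose class lies in the image of $\Theta$, and let $q$ be an odd number which is a sum of two squares. Then the shift of $q$-level systems along $\gamma$ is stably a circuit of Clifford gates.
\end{maintheorem}

The converse holds in dimensions up to four, against circuits with arbitrary gates and ancillas. Using prime factorization, we write elements of $H_1(X;\Q_{>0})$ as families $z = (z_p)$ with $z_p \in H_1(X;\Z)$.

\begin{maintheorem}
\label{ThmB}
Suppose that $\dim X \leq 4$. If $\sh(z) = 0$, then every $z_p$ lies in the image of $\Theta$. In particular:
\begin{enumerate}[(1)]
\item If $\dim X \leq 3$, then $\sh$ is injective.
\item If $z$ involves only primes $p \equiv 1 \bmod 4$, then $\sh(z) = 0$ if and only if every $z_p$ lies in the image of $\Theta$.
\end{enumerate}
\end{maintheorem}

Thus for $n \geq 2$, the shift of five-level systems around $\RP^n$ is stably a circuit precisely when $n \geq 4$. It also follows that the spectrum $Q(*)$ is not a sum of Eilenberg--MacLane spectra (Corollary~\ref{CorollaryKinvariant}). For odd torsion, we have an obstruction in every dimension, at the price of a restriction on the ancillas.

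\begin{maintheorem}
\label{ThmC}
Let $\ell$ be an odd prime, and let $\gamma$ be a loop in $X$ that is non-zero in $H_1(X;\Z/\ell)$. If $q$ is prime to $\ell$ and $q^{\ell-1} \not\equiv 1 \bmod \ell^2$, then the shift of $q$-level systems along $\gamma$ does not become a circuit after adding ancillas of dimension prime to $\ell$.
\end{maintheorem}

The proof of Thm.~\ref{ThmA} is constructive. An invertible local matrix $h$ over $\F_p$ defines a QCA, and this QCA is a circuit if $h$ is symmetric. We produce a symmetric matrix with non-trivial flow from Poincar\'e duality on a non-orientable four-manifold. The square root of $-1$ in $\F_p$ compensates for the missing orientation.

\medskip

The closest earlier result is that of Yang \cite{Yang}. He proves that Haah's three-dimensional Clifford QCA \cite{HaahClifford} are non-trivial for odd $p$, by means of an invariant with values in $\Q_{>0}$ modulo squares. We expect his invariant to agree with the $k$-invariant of \S\ref{SectionKinvariant}, and it was this expectation that suggested Thm.~\ref{ThmA}. Our proofs do not use his results. The relation between the torsion of Poincar\'e duality and Stiefel--Whitney classes, which we use in a controlled form, is familiar from the theory of Euler structures \cite{FT}. The determinant in the proof of Thm.~\ref{ThmC} is in the spirit of the gyration numbers of symbolic dynamics \cite{BK}.

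We do not compute $\QCA(\Z^d)$ for any $d \geq 3$, which remains the central problem of the subject. Nor do we settle whether loops in the image of $\Theta$ give circuits for the primes $p \not\equiv 1 \bmod 4$; see Remark~\ref{RemarkOpen}.

\tableofcontents

\section{Shifts and linear automata}

In this section, we fix the setting and translate questions about shifts into controlled linear algebra over a finite field.

\subsection{QCA on polyhedra}
\label{SectionSetting}

Let $X$ be a compact polyhedron in some Euclidean space. We describe QCA of small range on $X$ by the following bornological coarse space.

\begin{definition}
The space $\fS X$ is the set $X \times \N$. A subset is bounded if its projection to $\N$ is finite. The entourages are the subsets of the sets
\[
\bigl\{ \bigl((x,m),(y,m)\bigr) \bigm| |x-y| \leq R/m \bigr\}, \qquad R \geq 0.
\]
\end{definition}

A spin system on $\fS X$ consists, for each $m$, of finitely many qudits placed at points of $X$. A QCA is a sequence of automorphisms, the $m$-th of which has range at most $R/m$. A \emph{layer} is a sequence of products of unitary gates with disjoint supports of diameter at most $R/m$, and a \emph{circuit} is a finite composition of layers. Here and below, $R$ is independent of $m$. A QCA is \emph{stably a circuit} if it becomes a circuit after tensoring with the identity of another spin system. As in \cite{Lud}, the size of this ancillary system may depend on $m$. Such a QCA represents zero in the group $\QCA(\fS X)$ of \cite{Lud}.

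\begin{remark}
\label{RemarkCommuting}
A product of pairwise commuting gates with supports of diameter at most $R/m$ is a circuit. Indeed, assign each gate to a cube of a grid of mesh $1/m$ that meets its support, multiply the gates assigned to each cube, and color the cubes periodically with a period larger than $2R+2$.
\end{remark}

\begin{definition}[shifts]
Let $\gamma : \R/\Z \to X$ be a piecewise linear loop. For each $m$, place a $q$-level system at each of the points $\gamma(j/m)$, $j \in \Z/m$. The \emph{shift} $\sigma(\gamma,q)$ sends the $j$-th system to the $(j+1)$-st.
\end{definition}

Clearly $\sigma(\gamma, qq') = \sigma(\gamma,q) \otimes \sigma(\gamma,q')$.

\subsection{Controlled linear algebra}

Fix a prime $p$. A \emph{module} $V$ over $X$ is a sequence of finite-dimensional $\F_p$-vector spaces $V_m$ with bases, where each basis vector is located at a point of $X$. A \emph{controlled map} is a sequence of linear maps whose matrix entries vanish between basis vectors at distance greater than $R/m$, for some $R$. It is \emph{local} if one can take $R = 0$. Modules and controlled maps form an additive category, and the words ``isomorphism'' and ``chain equivalence'' refer to this category. We use the bases to form transposes and to identify a module with its dual.

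The Hilbert spaces $\ell^2(V_m)$ form a spin system with one $p$-level system for each basis vector. An automorphism $g$ of $V$ acts by
\[
U_g |v\rangle = |gv\rangle.
\]
This is a QCA, since it acts on the two kinds of Pauli operators by $g$ and $(g^T)^{-1}$. The shift $\sigma(\gamma,p)$ is of this form, for a permutation matrix $S_\gamma$.

An automorphism of $V \oplus W$ is \emph{elementary} if it has the form $(v,w) \mapsto (v, w + av)$ with $a$ controlled. An isomorphism is \emph{simple} if it is a composition of elementary automorphisms and local isomorphisms.

\begin{definition}
Two isomorphisms $g$, $g'$ are equivalent if $g \oplus 1 = e\,(g' \oplus 1)\,e'$ for simple isomorphisms $e$, $e'$ and identity maps of suitable modules. We write $\Wh(X)$ for the monoid of equivalence classes under direct sum.
\end{definition}

For isomorphisms $g : V \to W$ and $g' : W \to U$, the map $(v,w) \mapsto (-g^{-1}w, gv)$ is a product of three triangular matrices, hence simple. Composing it with $g \oplus g'$ gives $(v,w) \mapsto (-w, g'gv)$. Therefore
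\begin{equation}
\label{Whitehead}
[g'g] = [g'] + [g],
\end{equation}
and $\Wh(X)$ is an abelian group.

\begin{lemma}
\label{LemmaZeroClass}
If an automorphism $g$ has class zero in $\Wh(X)$, then $U_g$ is stably a Clifford circuit.
\end{lemma}

\begin{proof}
Some $g \oplus 1$ is simple. Local isomorphisms act by on-site Clifford unitaries. An elementary automorphism acts by a product of commuting controlled-addition gates, one for each non-zero entry of $a$, so Remark~\ref{RemarkCommuting} applies.
\end{proof}

A \emph{short chain} is a sequence $c = (c_m)$ of integral singular chains in $X$ such that the simplices of $c_m$ have diameter at most $R/m$. A short $1$-chain $c$ determines an isomorphism as follows. For each path occurring in $c_m$ with coefficient $n$, take $|n|$ basis vectors, and move them from the initial point to the endpoint if $n > 0$, and in the opposite direction if $n<0$. We denote the class of this isomorphism by $\fl(c) \in \Wh(X)$.

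\begin{lemma}
\label{LemmaFlow}
The map $\fl$ is additive. If $c$ and $c'$ are short $1$-cycles such that $c_m$ is homologous to $c'_m$ for every $m$, then $\fl(c) = \fl(c')$.
\end{lemma}

\begin{proof}
By \eqref{Whitehead}, a move and its reverse cancel, so $\fl$ is additive. Again by \eqref{Whitehead}, moving along two sides of a triangle is equivalent to moving along the third. Hence $\fl$ vanishes on boundaries of short $2$-chains. Finally, the chains subordinate to the cover of $X$ by open balls of radius $(R+1)/m$ compute the homology of $X$. So $c - c'$ is the boundary of a short $2$-chain.
\end{proof}

We obtain a homomorphism $\fl : H_1(X;\Z) \to \Wh(X)$ with $\fl([\gamma]) = [S_\gamma]$. For connected $X$, Lemma~\ref{LemmaZeroClass} now shows that $[\gamma] \otimes q \mapsto [\sigma(\gamma,q)]$ defines a homomorphism
\[
\sh : H_1(X;\Q_{>0}) \longrightarrow \QCA(\fS X).
\]
This is the map from the introduction, which goes back to \cite{FH}.

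\medskip

We will use the torsion $\tau(f) \in \Wh(X)$ of a chain equivalence $f$ between bounded complexes of modules, as developed for additive categories in \cite{Ranicki}. If $(E,d)$ is the mapping cone of $f$ and $\Gamma$ is any contraction of $E$, then $\tau(f)$ is the class of the isomorphism $d + \Gamma : E_{\mathrm{odd}} \to E_{\mathrm{even}}$. The correction terms in \cite{Ranicki} come from permuting direct summands, so they vanish in $\Wh(X)$, and the following properties hold.
\begin{enumerate}[(T1)]
\item Torsion is invariant under chain homotopy and additive under composition.
\item An isomorphism $f$ of complexes has torsion $\sum_k (-1)^k [f_k]$.
\item Suppose that $f$ preserves finite, degreewise split filtrations and induces chain equivalences on the subquotients. Then $f$ is a chain equivalence, and $\tau(f)$ is the sum of their torsions.
\end{enumerate}
Note also that a local quasi-isomorphism between complexes with local differentials is a chain equivalence with zero torsion. Indeed, since $\F_p$ is a field, its cone has a local contraction.

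\subsection{Symmetric matrices}

From now on, $p$ is odd. The first lemma is a local version of a classical identity in the Weil representation \cite{Weil}.

\begin{lemma}
\label{LemmaSymmetric}
If $h$ is an automorphism with $h^T = h$, then $U_h$ is a Clifford circuit.
\end{lemma}

\begin{proof}
Let $\chi$ be a non-trivial additive character of $\F_p$. Set
\[
D_h |v\rangle = \chi\bigl(\tfrac12 v^T h v\bigr) |v\rangle, \qquad \cF |v\rangle = |V_m|^{-1/2} \sum_w \chi(w^T v) |w\rangle.
\]
The Fourier transform $\cF$ is on-site. Since $h$ and $h^{-1}$ are controlled, $D_h$ and $D_{h^{-1}}$ are circuits by Remark~\ref{RemarkCommuting}. Completing the square gives
\[
\langle w | \cF D_{h^{-1}} \cF^{-1} | v \rangle = |V_m|^{-1}\sum_u \chi\bigl(u^T(w-v) + \tfrac12 u^T h^{-1} u\bigr) = c \cdot \chi\bigl(-\tfrac12 (w-v)^T h (w-v)\bigr)
\]
for a constant $c$. So $D_h \cF D_{h^{-1}} \cF^{-1} D_h$ has matrix entries $c \cdot \chi(w^T h v)$, and is therefore a multiple of $\cF U_h$.
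\end{proof}

Let $(C, \partial)$ be a complex of modules in degrees $0, \dots, 4$. Write $C^r$ for the dual of $C_r$, and $C^{4-*}$ for the complex with $C^{4-r}$ in degree $r$ and differential $\delta = \partial^T$. A chain map $\varphi : C^{4-*} \to C$ is \emph{symmetric} if $\langle b, \varphi a \rangle = \langle a, \varphi b\rangle$ for all $a$ and $b$.

\begin{proposition}
\label{PropSymmetricTorsion}
The torsion of a symmetric chain equivalence $\varphi : C^{4-*} \to C$ is represented by a symmetric automorphism.
\end{proposition}

\begin{proof}
The cone of $\varphi$ is $E_r = C_r \oplus C^{5-r}$, with $d(x,a) = (\partial x + \varphi a, -\delta a)$. For $e = (x,a)$ and $e' = (y,b)$, put
\[
\omega(e,e') = \langle b, x\rangle - \langle a, y \rangle.
\]
This is a local, skew-symmetric and perfect pairing between $E_r$ and $E_{5-r}$. The expression
\[
\omega(de, e') = \langle b, \partial x\rangle + \langle b, \varphi a\rangle + \langle a, \partial y \rangle
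\]
is symmetric in $e$ and $e'$. Equivalently, the $\omega$-adjoint of $d$ is $d^\dagger = -d$.

If $\Gamma$ is a contraction of $E$, then taking adjoints in $d\Gamma + \Gamma d = 1$ shows that $-\Gamma^\dagger$ is a contraction too. Replacing $\Gamma$ by $\frac12(\Gamma - \Gamma^\dagger)$, we may assume that $\Gamma^\dagger = -\Gamma$. Then
\[
(e,e') \longmapsto \omega\bigl((d+\Gamma)e, e'\bigr)
\]
is a symmetric form on $E_{\mathrm{odd}}$. Its matrix $h$ is the composition of $d + \Gamma$ with the local isomorphism $E_{\mathrm{even}} \to E_{\mathrm{odd}}$ given by $\omega$. So $h$ is an automorphism and $[h] = \tau(\varphi)$.
\end{proof}

\section{Shifts that are circuits}

In this section, we prove Thm.~\ref{ThmA}. Fix a prime $p \equiv 1 \bmod 4$ and an element $\ii \in \F_p$ with $\ii^2 = -1$. Our goal is the following result.

\begin{proposition}
\label{PropMain}
For every $u \in H_4(X;\Z/2)$, the class $\fl(\Theta u) \in \Wh(X)$ is the torsion of a symmetric chain equivalence $\varphi : C^{4-*} \to C$.
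\end{proposition}

By a theorem of Thom \cite{Thom}, we can write $u = f_*[N]$ for a map $f : N \to X$ from a closed smooth four-manifold. We construct $C$ from a branched cover of $N$.

\subsection{A branched cover}

On the sphere $S^4 \subset \C \oplus \R^3$, consider the map $t(z,y) = (iz, -y)$. It has order four and reverses the orientation. The group it generates acts freely away from the sphere $\{z = 0\}$, which is fixed pointwise by $t^2$. The quotient map is
\[
S^4 \longrightarrow \RP^4, \qquad (z,y) \longmapsto [z^2/|z| : y],
\]
and it is branched along $\RP^2 = \{z = 0\}$.

Choose a smooth map $N \to \RP^4$ that classifies $w_1(N)$ and is transverse to $\RP^2$. The preimage of $\RP^2$ is a closed surface $\Sigma \subset N$ which is Poincar\'e dual to $w_1(N)^2$. Put $\tilde N = N \times_{\RP^4} S^4$. By transversality, $\tilde N$ is a double cover of the orientation cover of $N$, branched along the preimage of $\Sigma$. Hence $\tilde N$ is a closed oriented manifold, and $t$ acts on it by an orientation-reversing map with quotient $N$. The action of $\langle t \rangle$ is free over $N \setminus \Sigma$, while $t^2$ is the identity over $\Sigma$.

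For each $m$, choose a smooth triangulation $K$ of $N$ that contains $\Sigma$ as a full subcomplex and is so fine that $f$ sends closed stars to sets of diameter at most $1/m$. It lifts to a $t$-invariant triangulation $\tilde K$ of $\tilde N$. We suppress $m$ in the notation. Barycentric subdivisions are denoted by a prime, and we write $|\sigma|$ for the dimension of a simplex $\sigma$ and $b_\sigma$ for its barycenter.

\begin{definition}
Let $C \subseteq C_*(\tilde K; \F_p)$ be the subcomplex on which $t$ acts by $\ii$.
\end{definition}

Simplices over $\Sigma$ do not contribute to $C$, since $t^2$ fixes them and $\ii^2 \neq 1$. For every other simplex $\sigma$ of $K$, choose an oriented lift $\tilde\sigma$. The vectors $\sum_{k=0}^3 \ii^{-k} t^k \tilde\sigma$ form a basis of $C$, and we locate them at the points $f(b_\sigma)$. This makes $C$ a complex of modules over $X$. Its dual $C^*$ is the $(-\ii)$-eigenspace of $t$ on the cochains of $\tilde K$, where $t$ acts on cochains so that the evaluation pairing is invariant.

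\subsection{Poincar\'e duality and its torsion}

Order the vertices of $K$. This orders the vertices of each simplex of $\tilde K$ in a $t$-invariant way, and so defines a cup product. For cochains $a$ and $b$ on $\tilde K$ of degrees $k$ and $4-k$, set
\[
P(a,b) = (-1)^{k(k+1)/2} \langle a \cup b, [\tilde N] \rangle.
\]
By the Leibniz rule, $P(\delta a, b) = P(a, \delta b)$. Hence the formula
\[
\langle b, \varphi a \rangle = \tfrac12 \bigl( P(a,b) + P(b,a) \bigr)
\]
defines a symmetric chain map $\varphi : C^{4-*}(\tilde K) \to C_*(\tilde K)$. It has three further properties.
\begin{enumerate}[(a)]
\item It anticommutes with $t$, because $t$ reverses $[\tilde N]$.
\item It sends the cochain dual to a simplex to a chain in the closed star of this simplex.
\item For a $4$-cochain $a$, the $0$-chain $\varphi a$ has augmentation $\langle a, [\tilde N]\rangle$. Here we use that the sign in $P$ is $+1$ both for $k = 0$ and for $k = 4$.
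\end{enumerate}
By (a) and (b), $\varphi$ restricts to a controlled symmetric chain map $\varphi : C^{4-*} \to C$.

For a triangulated closed manifold $L$, consider the following integral $1$-chain in its barycentric subdivision:
\[
z(L) = \sum_{\sigma < \tau} (-1)^{|\sigma| + |\tau|}\, [b_\sigma, b_\tau].
\]

\begin{lemma}
\label{LemmaTorsion}
The map $\varphi : C^{4-*} \to C$ is a chain equivalence, and
\[
\tau(\varphi) = \fl\bigl(f_*(z(K) - z(\Sigma))\bigr).
\]
\end{lemma}

\begin{proof}
Let $B$ be the $\ii$-eigenspace of $t$ in $C_*(\tilde K';\F_p)$. It has one basis vector for each flag $\sigma_0 < \dots < \sigma_k$ in $K$ with $\sigma_k \not\subseteq \Sigma$. We make $B$ into a complex over $X$ in two ways: in $B^+$, this basis vector is located at $f(b_{\sigma_k})$, and in $B^-$, it is located at $f(b_{\sigma_0})$. The identity map is an isomorphism $\iota : B^- \to B^+$.

Let $s : C_*(\tilde K) \to C_*(\tilde K')$ be the subdivision map. Let $s' : C^{4-*}(\tilde K) \to C_*(\tilde K')$ be the chain map that sends the cochain dual to a simplex to the fundamental chain of its dual block, with the signs normalized as in (c); see \cite[\S\S64--65]{Munkres}. These conditions determine $s'$, so it anticommutes with $t$. We obtain controlled maps
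\[
s : C \longrightarrow B^+, \qquad s' : C^{4-*} \longrightarrow B^-.
\]

Filter $B^+$ by $|\sigma_k|$ and $C$ by degree. The subquotients have local differentials, and $s$ induces local maps between them. Before taking eigenspaces, these are quasi-isomorphisms, because they compute the homology of simplices relative to their boundaries. Since $p$ is odd, they remain quasi-isomorphisms on eigenspaces. By (T3), $s$ is a chain equivalence with zero torsion. The same argument applies to $s'$, if we filter $B^-$ by $4 - |\sigma_0|$ and use dual blocks in place of simplices.

The two maps $s\varphi, s' : C^{4-*}(\tilde K) \to C_*(\tilde K')$ are carried by the closed stars and agree on augmentations. By the acyclic carrier theorem, there is a chain homotopy $\Psi$ between them which is carried by the closed stars. The average $\frac14 \sum_k (-1)^k t^{-k} \Psi t^k$ is another such homotopy, and it anticommutes with $t$. So it restricts to a controlled homotopy $s \varphi \simeq \iota s'$ of maps $C^{4-*} \to B^+$. It follows that $\varphi$ is a chain equivalence and, by (T1), that $\tau(\varphi) = \tau(\iota)$.

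By (T2), $\tau(\iota)$ is the flow of the image under $f$ of the chain
\[
\sum_{k \geq 1} ~ \sum_{\substack{\sigma_0 < \dots < \sigma_k \\ \sigma_k \not\subseteq \Sigma}} (-1)^k\, [b_{\sigma_0}, b_{\sigma_k}].
\]
For fixed $\sigma < \tau$, the sum of $(-1)^k$ over all flags from $\sigma$ to $\tau$ is the M\"obius function of a Boolean interval, which is $(-1)^{|\tau| - |\sigma|}$. The pairs $\sigma < \tau$ with $\tau \subseteq \Sigma$ are exactly those occurring in $z(\Sigma)$. So this chain equals $z(K) - z(\Sigma)$.
\end{proof}

It remains to identify the homology class of this chain. We use the following theorem of Whitney, proved in \cite{HT}. In the barycentric subdivision of a smooth triangulation of a closed $n$-manifold, the sum of all $k$-simplices is a mod $2$ cycle that is Poincar\'e dual to $w_{n-k}$.

\begin{lemma}
\label{LemmaWhitney}
The chain $z(K) - z(\Sigma)$ is a cycle, and it represents $\Theta[N] \in H_1(N;\Z)$.
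\end{lemma}

\begin{proof}
Let $L$ be a smoothly triangulated closed manifold of even dimension $n$, and put
\[
c(L) = \sum_{\rho < \sigma < \tau} (-1)^{|\rho| + |\sigma| + |\tau|}\, [b_\rho, b_\sigma, b_\tau].
\]
The coefficient of $[b_\sigma, b_\tau]$ in $\partial c(L)$ is $(-1)^{|\sigma| + |\tau|}$ times
\[
\sum_{\rho < \sigma} (-1)^{|\rho|} - \sum_{\sigma < \rho < \tau} (-1)^{|\rho|} + \sum_{\rho > \tau} (-1)^{|\rho|}.
\]
The three sums are $1 - (-1)^{|\sigma|}$, $-(-1)^{|\sigma|} - (-1)^{|\tau|}$ and $1 - (-1)^{|\tau|}$. For the last one, we use that the link of $\tau$ is a sphere and that $n$ is even. The total is $2$, so $\partial c(L) = 2 z(L)$. Hence $z(L)$ is a cycle, and by Whitney's theorem it represents $\beta(w_{n-2}(L) \cap [L])$.

Applying this to $K$ and $\Sigma$, we get
\[
[z(K) - z(\Sigma)] = \beta\bigl(w_2(N) \cap [N] + [\Sigma]\bigr) = \beta\bigl((w_2(N) + w_1(N)^2) \cap [N]\bigr).
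\]
Now $w_2 + w_1^2$ is the second Wu class, so its cap product with $[N]$ is $\Sq^2_*[N]$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{PropMain}]
For every $m$, the cycle $f_*(z(K) - z(\Sigma))$ represents $f_*\Theta[N] = \Theta u$, by Lemma~\ref{LemmaWhitney}. The claim follows from Lemmas~\ref{LemmaFlow} and~\ref{LemmaTorsion}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmA}]
The number $q$ is a product of primes $p \equiv 1 \bmod 4$ and squares of primes, so it suffices to treat these two cases.

Let $q = p \equiv 1 \bmod 4$. By Propositions~\ref{PropMain} and~\ref{PropSymmetricTorsion}, there is a symmetric automorphism $h$ with $[h] = \fl([\gamma]) = [S_\gamma]$. By Lemma~\ref{LemmaZeroClass}, $\sigma(\gamma,p) \otimes U_h^{-1}$ is stably a Clifford circuit. By Lemma~\ref{LemmaSymmetric}, $U_h$ is a Clifford circuit. So $\sigma(\gamma,p)$ is stably a Clifford circuit.

Let $q = p^2$ for any prime $p$. The image of $\Theta$ is annihilated by $2$, so $[S_\gamma \oplus S_\gamma] = \fl(2[\gamma]) = 0$, and Lemma~\ref{LemmaZeroClass} applies.
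\end{proof}

\section{Shifts that are not circuits}

In this section, we prove Theorems~\ref{ThmB} and~\ref{ThmC}. For the former, we use two known results.
\begin{enumerate}[(1)]
\item There is a coarse homology theory $Q$ with $Q_0(Y) = \QCA(Y)$, $Q_{-1}(Y) = K_0(\Az(Y))$ and $Q_{-2}(Y) = K_0(\Az(Y \otimes \Z))$, where $\Az$ denotes the category of Azumaya nets. Every Azumaya net is isomorphic to a tensor factor of a spin system \cite{Lud}.
\item A tensor factor of a spin system on $\Z$, that is, a one-dimensional invertible subalgebra, is generated by commuting full matrix algebras whose supports have diameter bounded in terms of its spread alone \cite[\S3]{FH}; see also \cite{HaahInvertible}.
\end{enumerate}

\subsection{A homology theory for polyhedra}

Let $\cB$ be the big family of bounded subsets of $\fS X$. For non-empty $X$, each $X \times \{m\}$ is coarsely a point, and it splits off from $\fS X$. So $Q(\cB)$ is a direct sum of copies of $Q(*)$, and it maps injectively to $Q(\fS X)$ on homotopy groups. We set
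\[
\bar Q(X) = \mathrm{cofib}\bigl(Q(\cB) \to Q(\fS X)\bigr), \qquad E = \bar Q(\mathrm{pt}).
\]
Since $Q_0(*) = 0$, we have $\bar Q_0(X) = \QCA(\fS X)$. Piecewise linear maps are Lipschitz, so $\bar Q$ is a functor on compact polyhedra.

\begin{lemma}
The functor $\bar Q$ is a homology theory, so that $\bar Q_*(X) \cong E_*(X)$.
\end{lemma}

\begin{proof}
Let $X = Y \cup Z$ be a union of subpolyhedra. There is a constant $c$ such that, for small $\varepsilon$, every point within distance $\varepsilon$ of both $Y$ and $Z$ is within distance $c\varepsilon$ of $Y \cap Z$. So up to bounded sets, the big families generated by $\fS Y$ and $\fS Z$ intersect in the one generated by $\fS(Y \cap Z)$. The Mayer--Vietoris axiom for $Q$ thus gives the one for $\bar Q$.

For homotopy invariance, write the points of $\fS X \otimes \R$ as $(x,m,r)$. The subsets $\{r \geq 0\}$, $\{r \leq 0\}$ and $\{r \leq m\}$ are flasque. The first two cover the space and intersect in $\fS X$. The first and the third also cover it, and they intersect in a copy of $\fS(X \times [0,1])$. Comparing the two Mayer--Vietoris squares shows that $X \times \{0\} \to X \times [0,1]$ induces an equivalence.
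\end{proof}

\begin{lemma}
\label{LemmaCoefficients}
We have $\pi_0 E = 0$, $\pi_{-1} E \cong \prod_m \Q_{>0} \big/ \bigoplus_m \Q_{>0}$ and $\pi_{-2} E = 0$.
\end{lemma}

\begin{proof}
The space $\fS(\mathrm{pt})$ is $\N$ with the discrete coarse structure, and $\pi_k E$ is the quotient of $Q_k(\N)$ by $\bigoplus_m Q_k(*)$. Azumaya nets on $\N$ are sequences of matrix algebras, and all their automorphisms are local. This gives the first two claims. By (2), every Azumaya net on $\N \otimes \Z$ is isomorphic to a spin system. A spin system is the tensor product of its restrictions to two flasque half-spaces, so it vanishes in $K_0$. Hence $Q_{-2}(\N) = 0$.
\end{proof}

\subsection{The first $k$-invariant}
\label{SectionKinvariant}

We need a standard fact about Eilenberg--MacLane spectra.

\begin{lemma}
\label{LemmaOperation}
Let $W$ and $A$ be abelian groups, with $A$ torsion-free. Every map of spectra $HW \to \Sigma^3 HA$ has the form $\beta \circ \Sq^2 \circ I$ for a unique homomorphism $I : W \to A/2$.
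\end{lemma}

\begin{proof}
The integral homology groups of $HW$ in degrees $1$, $2$ and $3$ are $0$, $W/2$ and the $2$-torsion subgroup of $W$. Since $A$ is torsion-free, we get $H^2(HW;A) = 0$ and $H^3(HW;A) = \Ext(W/2, A)$, which is annihilated by $2$. So the Bockstein
\[
\Hom(W, A/2) \cong H^2(HW; A/2) \longrightarrow H^3(HW;A)
\]
is bijective. The isomorphism on the left sends $I$ to $\Sq^2 \circ I$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmB}]
Put $A = \pi_{-1}E$ and $W = \pi_{-3}E$. By Lemma~\ref{LemmaCoefficients}, $A$ is torsion-free and
\[
\QCA(\fS S^1) = E_0(S^1) \cong A.
\]
Let $\sigma_p \in A$ be the class of the shift of $p$-level systems on the circle. The index of \cite{GNVW}, taken for each large $m$, is a homomorphism $\ind : A \to \prod_m \Q_{>0} / \bigoplus_m \Q_{>0}$ that sends $\sigma_p$ to the constant sequence $p$. Composing it with $p$-adic valuations gives homomorphisms
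\[
\nu_p : A \longrightarrow \Pi := \textstyle\prod_m \Z \big/ \bigoplus_m \Z
\]
with $\nu_p(\sigma_p) = 1$ and $\nu_p(\sigma_{p'}) = 0$ for primes $p' \neq p$.

Consider the Atiyah--Hirzebruch spectral sequence $H_j(X; \pi_k E) \Rightarrow E_{j+k}(X)$. The shift $\sigma(\gamma,p)$ is the pushforward of $\sigma_p$ along $\gamma$. By naturality, $\sh(z)$ therefore lies in the first step of the filtration and is represented by
\[
\hat z = \sum_p z_p \otimes \sigma_p \in H_1(X;A).
\]
If $\sh(z) = 0$, then $\hat z$ is a boundary in the spectral sequence. Since $\pi_{-2}E = 0$ and $\dim X \leq 4$, the only differential that can hit it is
\[
d_3 : H_4(X;W) \longrightarrow H_1(X;A).
\]
This differential is induced by the $k$-invariant $HW \to \Sigma^3 HA$ of $E$. By Lemma~\ref{LemmaOperation}, it equals $\Theta \circ I_*$ for a homomorphism $I : W \to A/2$, where $\Theta$ is now taken with coefficients in $A$.

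Applying $\nu_p$, we find that $z_p \otimes 1$ lies in the image of $\Theta : H_4(X; \Pi/2) \to H_1(X;\Pi)$. As $X$ is a finite complex, these groups consist of sequences in $H_4(X;\Z/2)$ and $H_1(X;\Z)$, modulo finitely supported ones, and $\Theta$ acts termwise. The element $z_p \otimes 1$ is the constant sequence $z_p$. So $z_p$ lies in the image of $\Theta$.

Statement (1) follows because $H_4(X;\Z/2) = 0$ for $\dim X \leq 3$. Statement (2) follows by combining the above with Thm.~\ref{ThmA}.
\end{proof}

\begin{corollary}
\label{CorollaryKinvariant}
The $k$-invariant of $Q(*)$ that links $Q_{-3}(*) = \QCA(\Z^3)$ to $Q_{-1}(*) = \Q_{>0}$ is non-zero.
\end{corollary}

\begin{proof}
Suppose that it vanishes. The restrictions to the points of $\N$ are maps of spectra $Q(\N) \to Q(*)$, and together they identify $Q_{-1}(\N)$ with $\prod_m \Q_{>0}$. By the uniqueness in Lemma~\ref{LemmaOperation}, the homomorphism $I$ then vanishes for $Q(\N)$. Hence it vanishes for $E$, whose homotopy groups are quotients of those of $Q(\N)$. So $d_3 = 0$ for $X = \RP^4$.

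Let $\gamma$ be the non-contractible loop. The element $[\gamma] \otimes \sigma_5 \in H_1(\RP^4;A) = A/2$ is non-zero, as one sees by applying $\nu_5$. We conclude that $\sigma(\gamma,5)$ is not stably a circuit, which contradicts Thm.~\ref{ThmA}.
\end{proof}

\begin{remark}
\label{RemarkOpen}
The group $H_4(\RP^4;W)$ is the $2$-torsion subgroup of $W$. So the shift of $p$-level systems around $\RP^4$ vanishes in $\QCA(\fS\RP^4)$ if and only if there is a class $w \in W$ with $2w = 0$ and $I(w) = \sigma_p$ in $A/2$. For $p \equiv 3 \bmod 4$, the Clifford classes are described by the Witt group of $\F_p$ \cite{HaahClifford}, which is cyclic of order four. We therefore expect that the shift is not a circuit for these primes. We have not proved this, and we have not treated $p = 2$.
\end{remark}

\subsection{Odd torsion}

We finally prove Thm.~\ref{ThmC}, which requires no homotopy theory.

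\begin{proof}[Proof of Thm.~\ref{ThmC}]
Suppose that $\sigma(\gamma,q) \otimes \mathrm{id}$ is a circuit, where all ancillas have dimension prime to $\ell$. Choose a $\Z/\ell$-cover $\tilde X \to X$ with monodromy $a \neq 0$ along $\gamma$. Fix $m$ so large that the ranges of the shift and of the whole circuit are much smaller than the scale on which the cover is trivial. Let $H$ be the total Hilbert space at this value of $m$.

Place a copy of each qudit at each of its lifts, and call the resulting Hilbert space $\tilde H$. The generator of the deck group acts on $\tilde H$ by a unitary $g$. The shift lifts to $\tilde H$, and so does every gate. The lifted shift and the lifted circuit act in the same way on each single-site operator, since this action can be computed in an evenly covered ball. So they agree up to a scalar.

Let $\zeta = e^{2\pi i/\ell}$, and let $\tilde H_j$ be the $\zeta^j$-eigenspace of $g$. For unitaries $U$ that commute with $g$, define
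\[
\Delta(U) = \det\bigl(U|_{\tilde H_1}\bigr) \big/ \det\bigl(U|_{\tilde H_{-1}}\bigr).
\]
This is a homomorphism. A choice of one lift for each qudit identifies $\tilde H$ with $H^{\otimes \ell}$ and $g$ with the cyclic permutation. Reversing the order of the tensor factors exchanges $\tilde H_1$ and $\tilde H_{-1}$, and it commutes with $u^{\otimes \ell}$ for every unitary $u$ of $H$. Hence $\Delta(u^{\otimes \ell}) = 1$; in particular, $\Delta$ is trivial on scalars. Each lifted gate has the form $u^{\otimes \ell}$ if the lifts of the qudits in its support are chosen on a common sheet. So $\Delta$ is trivial on the lifted circuit.

For the shift, choose the lifts along a lift of the path $\gamma$. The lifted shift is then the product of an operator of the form $u^{\otimes \ell}$ and $g_1^{\pm a}$, where $g_1$ cyclically permutes the $\ell$ copies of a single $q$-level system. Write $H = \C^q \otimes \C^r$, so that $r$ is prime to $\ell$, and put $n(q) = (q^\ell - q)/\ell$. The cyclic permutation of $(\C^q)^{\otimes \ell}$ has each eigenvalue $\zeta^k \neq 1$ with multiplicity $n(q)$, and the eigenvalue $1$ with multiplicity $n(q) + q$. The same holds with $r$ in place of $q$. For $1 \leq j \leq \ell - 1$, the determinant of $g_1$ on $\tilde H_j$ is therefore $\zeta$ raised to the power
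\[
\sum_{k=1}^{\ell-1} k \, n(q) \bigl(n(r) + r\,\delta_{jk}\bigr) \equiv j \, r \, n(q) \mod \ell.
\]
So $\Delta$ takes the value $\zeta^{\pm 2 a r\, n(q)}$ on the lifted shift. By assumption, $\ell$ divides none of $2$, $a$, $r$ and $n(q)$. This value is thus different from $1$, a contradiction.
\end{proof}

\end{document}
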